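\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}\def\la{\lambda}
\def\cK{\mathcal K}\def\cC{\mathcal C}\def\cF{\mathcal F}\def\one{\mathbf 1}

\begin{document}
\title[Weighted hook length formula for $d$-complete posets]{The weighted hook length formula\\ for $d$-complete posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the weighted branching rule of Ciocan-Fontanine, Konvalinka and Pak from Young diagrams to all $d$-complete posets. The proof is one direct bijection, which does not use the classification of these posets. We also determine the joint law of the endpoint and the length of the weighted hook walk from an arbitrary starting element, and show that our conditions on the weights are necessary for this formula.
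\end{abstract}
\maketitle

\section*{Introduction}

The hook length formula~\cite{FRT} counts standard Young tableaux by a product over the squares of a diagram. Similar formulas hold for shifted diagrams and for rooted forests, and all three families belong to Proctor's class of \emph{$d$-complete posets}~\cite{Pro}. By a theorem of Peterson and Proctor, such a poset $P$ with $n$ elements has
$$\text{(HLF)}\qquad e(P)=\frac{n!}{\prod_{u\in P}h_u}$$
linear extensions, where $h_u$ are the hook lengths. Write $u\to v$ if $v\ne u$ lies in the hook of~$u$, and let $\cC$ be the set of minimal elements, or \emph{corners}. Deleting a corner $\al$ shortens exactly the hooks that contain it, so (HLF) follows by induction from the \emph{branching rule}
$$\text{(BRHL)}\qquad \sum_{\al\in\cC}\ \prod_{\ga\to\al}\frac{h_\ga}{h_\ga-1}=n.$$

This rule was proved by means of a random \emph{hook walk} for Young diagrams by Greene, Nijenhuis and Wilf~\cite{GNW}, for shifted diagrams by Sagan~\cite{Sag}, and in general by Nakada and Okamura~\cite{NaO}. Ciocan-Fontanine, Konvalinka and Pak~\cite{CKP} found a bijective proof for Young diagrams, together with a weighted rule having a variable for each row and column. Konvalinka~\cite{Kon} treated shifted diagrams, and took the first steps toward a bijection for $d$-complete posets. To our knowledge, neither a bijective proof of (BRHL) nor a weighted version of it has been known in general.

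We replace rows and columns by subsets of $P$ called \emph{lines}, defined by local conditions. Given a family of compatible lines $K$ and variables $x_K$, put
\begin{equation}\label{e:wt}
m(v)=\prod_{K\ni v}x_K,\qquad w(u,v)=\prod_{K\ni v,\ K\not\ni u}x_K,\qquad H(u)=\sum_{u\to v}w(u,v).
\end{equation}
The \emph{weighted branching rule} is then
$$\text{(WHL)}\qquad \sum_{\al\in\cC}m(\al)\prod_{\ga\to\al}\left(1+\frac{w(\al,\ga)}{H(\ga)}\right)=\sum_{u\in P}m(u).$$
The empty family gives (BRHL), and the rows and columns of a Young diagram give the rule of~\cite{CKP}. We do three things:

\smallskip
\quad(1) prove (WHL) bijectively, for every $d$-complete poset;

\quad(2) solve the weighted hook walk from every starting element;

\quad(3) characterize the families of subsets for which this solution is valid.
\smallskip

Part (1) occupies Section~\ref{s:bij}. Part (2) refines (WHL) to $n$ separate identities, and all four identities of the main theorem of~\cite{CKP} are sums of these (Section~\ref{s:main}). The results of parts (2) and (3) are stated in Section~\ref{s:walk} and proved in Section~\ref{s:proof}. Related work and the limits of our results are discussed in Section~\ref{s:rem}.

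\section{Definitions and notations}\label{s:def}

\subsection{The hook graph}
We work in the Kac--Moody root system of a simply-laced Dynkin diagram, and ``root'' means real root. Every root $\de$ has $(\de,\de)=2$ and is positive or negative. The reflection $s_\de v=v-(v,\de)\de$ permutes the roots.

We use only the following description of a $d$-complete poset $P$, due to Proctor and Stembridge~\cite{Pro,Ste}; see \cite[\S2]{NO} for these statements. The elements of $P$ are colored by simple roots of such a system, and the two ends of a covering relation have adjacent colors. List $P$ as $p_1,\dots,p_n$ with smaller elements first. Let $\rho_i$ be the color of $p_i$, and let $s_i=s_{\rho_i}$. Then $g=s_1\cdots s_n$ is reduced, and there is a dominant weight $\Lambda$ with $\langle s_{i+1}\cdots s_n\Lambda,\rho_i\rangle=1$ for all~$i$. The root $s_1\cdots s_{i-1}\rho_i$ depends only on $p_i$, and its height is the hook length of $p_i$.

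We identify $p_i$ with this root. Thus $P$ is the set of positive roots made negative by $g^{-1}$. The linear function $\mu(v)=-\langle g\Lambda,v\rangle$ therefore satisfies
\begin{equation}\label{e:mu}
\mu=1\ \text{ on } P,\qquad \mu\le 0\ \text{ on all other positive roots.}
\end{equation}
Write $u\perp v$ if $(u,v)=0$, and call $u,v\in P$ \emph{adjacent}, $u\sim v$, if $(u,v)=1$. In the latter case $u-v=s_vu$ is a root, and we draw an arrow $u\to v$ if it is positive. This is the \emph{hook graph}. Let $A(u)$ be the set of arrows leaving~$u$.

\begin{lemma}\label{l:basic}
{\rm(a)} If $u,v\in P$ are distinct, then $u\sim v$ or $u\perp v$.

{\rm(b)} If $u\to v$, $z\in P$ and $(z,u-v)=-1$, then $z+u-v\in P$.

{\rm(c)} We have $|A(u)|=h_u-1$, and the order of $P$ is generated by the arrows. Passing to an order filter preserves arrows, inner products and linear relations.
\end{lemma}

\begin{proof}
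(a) Let $k=(u,v)$. If $k<0$, then the root $v-ku$ violates~\eqref{e:mu}. If $k\ge2$ and $h_u\ge h_v$, then $ku-v$ is a positive root with $\mu=k-1$. So $k=2$ and $2u-v\in P$. Repeating this puts $u+j(u-v)$ in $P$ for all $j\geq 0$, which is impossible.

(b) This vector is the positive root $s_{u-v}z$, and it has $\mu=1$.

(c) List a corner $\al$ first. Then $\al$ is a simple root, so no arrow leaves it, and the roots of $P\smallsetminus\al$ are the $s_\al u$. If $u\to v$, then $\mu(u-v)=0$, so $u-v\ne\al$ and $s_\al(u-v)$ is positive. Hence deleting $\al$ preserves the other arrows and lowers $h_u$ by $(u,\al)$. Induction gives the first and last claims. It also shows that if $u\to v$, then $v$ precedes $u$ in every listing, so $u>v$. Conversely, if $u$ covers $v$, pass to a filter with a listing that begins $v,u$. There $u-v$ is a simple root, so $u\to v$.
\end{proof}

Suppose two different pairs of elements of $P$ have the same sum. Taking inner products with this sum shows that each pair is orthogonal, and that elements of different pairs are adjacent. So the four elements can be named so that
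$$\be\to\ga\to\al,\qquad \be\to\ga'\to\al,\qquad \be+\al=\ga+\ga'.$$
We call $(\be;\ga,\ga';\al)$ a \emph{rectangle}. By Lemma~\ref{l:basic}(b), every path $\be\to\ga\to\al$ with $\be\perp\al$ extends to a rectangle. So does every pair of arrows $\ga\to\al\leftarrow\ga'$ with $\ga\perp\ga'$.

Three different pairs with the same sum form an \emph{octahedron}. Adjacent elements have different heights, so we can name the pairs $\{\al,\be\}$, $\{\theta,\theta'\}$, $\{\zeta,\zeta'\}$, where
$$h_\al<h_\theta<h_\zeta,\,h_{\zeta'}<h_{\theta'}<h_\be.$$

\subsection{Lines}
A subset $K\subseteq P$ with indicator function $\chi$ is a \emph{line} if the following hold.
\begin{itemize}
\item[(L1)] If $u\in K$, $u\to v$, $u\to v'$ and $v\sim v'$, then $\chi(v)=\chi(v')$.
\item[(L2)] Every rectangle has $\chi(\be)+\chi(\al)=\chi(\ga)+\chi(\ga')$.
\item[(L3)] If $(\be;\ga,\ga';\al)$ is a rectangle, $\ga,v\in K$, $\ga\to v$, $v\sim\be$, $v\perp\al$ and $v\not<\al$, then $\be\in K$.
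\end{itemize}
If $K$ is a clique, then (L3) follows from (L2), since $\be\notin K$ would force $\al\in K$.

\begin{lemma}\label{l:oct}
Let $K$ satisfy {\rm(L1)} and {\rm(L2)}. If $\chi$ is not constant on an octahedron, then $K$ meets it in $\{\al,\theta,\zeta\}$ or in $\{\al,\theta,\zeta'\}$.
\end{lemma}

\begin{proof}
By (L2), $K$ contains exactly one element of each pair. If $\be\in K$ or $\theta'\in K$, then (L1) gives $\chi(\zeta)=\chi(\theta)=\chi(\zeta')$ or $\chi(\zeta)=\chi(\al)=\chi(\zeta')$, respectively. Both are impossible.
\end{proof}

Two lines are \emph{compatible} unless they meet some octahedron in these two different triangles. In particular, lines with at most one common element are compatible. A family $\cK$ of pairwise compatible lines is \emph{admissible}. Its restriction to an order filter is again admissible.

The weights~\eqref{e:wt} are defined for any family of subsets, and satisfy
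\begin{equation}\label{e:rev}
m(u)\,w(u,v)=m(v)\,w(v,u).
\end{equation}
Under (L2), \emph{parallel steps have equal weights}: $w(u,v)=w(u',v')$ whenever $v-u=v'-u'$.

\subsection{Examples}\label{ss:ex}
In a Young diagram the square $(i,j)$ is a root $e_i+e'_j$, where the $e_i,e'_j$ are orthonormal. Arrows point right along rows and down along columns. Every triangle lies in a row or a column, and there are no octahedra. So the rows and columns form an admissible family.

In a rooted forest, $u\to v$ means $u>v$. There are no rectangles, and the singletons form an admissible family.

In a shifted diagram with $\ell$ rows, the square $(i,j)$ is a root $e_i+e_{j+1}$. We write it as $\{i,j+1\}$; an arrow replaces one entry by a larger one. The columns $j\ge\ell$ are disjoint lines, so they form an admissible family.

\section{A bijective proof of the branching rule}\label{s:bij}

\subsection{The algebraic setup}
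Let $\cK$ be admissible. With denominators cleared, (WHL) reads
\begin{equation}\label{e:poly}
\sum_{u\in P}m(u)\prod_{v\notin\cC}H(v)=\sum_{\al\in\cC}m(\al)\prod_{\ga\to\al}\bigl(H(\ga)+w(\al,\ga)\bigr)\prod_{v\notin\cC,\ v\not\to\al}H(v).
\end{equation}
A \emph{label} at $u$ is an arrow $u\to v$, with weight $w(u,v)$. The following lemma lets us move labels from one element to another.

\begin{lemma}\label{l:split}
Let $(\be;\ga,\ga';\al)$ be a rectangle with $\al\in\cC$. There is a weight-preserving bijection $A(\be)\to A(\ga)\sqcup A(\ga')$. In particular, $H(\be)=H(\ga)+H(\ga')$.
\end{lemma}

\begin{proof}
We have $(v,\be)+(v,\al)=(v,\ga)+(v,\ga')$ for all $v$. So an element outside the rectangle is adjacent to none of its vertices, to the two ends of one side, or to all four vertices. We match arrows according to their heads. Rules (ii) and (iii) are also applied with $\ga$ and $\ga'$ exchanged.

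(i) Match $\be\to\ga$ and $\be\to\ga'$ with the parallel arrows $\ga'\to\al$ and $\ga\to\al$.

(ii) Let $v$ be adjacent to $\be$ and $\ga$ only, with $\ga\to v$. Match $\be\to v$ with $\ga\to v$. A line through $v$ and $\be$ contains $\ga$ by (L1), and a line through $v$ and $\ga$ contains $\be$ by (L3). So the weights agree.

(iii) Let $v$ be adjacent to $\be$ and $\ga$ only, with $\be\to v\to\ga$. Then $v'=\al+v-\ga$ lies in $P$ and is adjacent to $\ga'$ and $\al$ only. Match $\be\to v$ with the parallel arrow $\ga'\to v'$. Every arrow $\ga'\to v'$ with a head of this type arises once. Indeed, $v'\to\al$ because $\al$ is a corner, and so $v=\ga+v'-\al\in P$.

(iv) Each remaining head $v$ is adjacent to all four vertices, and $\be\to v\to\al$. These heads form pairs $\{v,\al+\be-v\}$, each completing the rectangle to an octahedron. We treat one such pair, using Lemma~\ref{l:oct}.

If $\{\ga,\ga'\}=\{\theta,\theta'\}$, match $\be\to\zeta$ and $\be\to\zeta'$ with $\theta'\to\zeta$ and $\theta'\to\zeta'$. The weights agree, since no line separates $\be$ from $\theta'$.

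If $\{\ga,\ga'\}=\{\zeta,\zeta'\}$, let $X$ and $X'$ be the products of the $x_K$ over the lines meeting the octahedron in $\{\al,\theta,\zeta\}$ and in $\{\al,\theta,\zeta'\}$. The arrows $\be\to\theta'$ and $\be\to\theta$ have weights $1$ and $XX'$. The arrows $\zeta\to\theta$ and $\zeta'\to\theta$ have weights $X'$ and $X$. By compatibility $X=1$ or $X'=1$, so these arrows can be matched.
\end{proof}

\subsection{Turning the arrows}\label{ss:turn}
Fix a corner $\al$. Choose a linear function $\eta$ whose values on the simple roots lie in $(1,2)$ and are linearly independent over $\mathbb Q$. List the neighbors of $\al$ as $\ga_1,\dots,\ga_k$ in increasing order of~$\eta$. Put
$$\de_j=\ga_j-\al,\qquad \sigma_j=s_{\de_j},\qquad c_j=\eta(\de_j),\qquad c_0=0,\qquad c_{k+1}=\infty,$$
and for $c\ge0$ define
$$\xi_c(v)=\eta(v-\al)+c\,(v-\al,\al).$$
Thus $\xi_c(\al)=0$ and $\xi_c(\ga_j)=c_j-c$.

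Suppose $u\to v$ and $\xi_c(u)=\xi_c(v)$. Then $(u-v,\al)$ is negative, hence equal to $-1$. By Lemma~\ref{l:basic}(b), $\al+u-v$ is some $\ga_j$. So $u-v=\de_j$ and $c=c_j$.

The following notion is therefore independent of $c\in(c_j,c_{j+1})$. A \emph{$j$-path} is a sequence $\al=v_0\sim v_1\sim\dots\sim v_r$ along which $\xi_c$ increases. It avoids $\ga_1,\dots,\ga_j$. The $0$-paths are the directed paths to $\al$ read backwards, and the only $k$-path is $(\al)$.

Now fix $1\le j\le k$, and write $\ga,\de,\sigma,\xi$ for $\ga_j,\de_j,\sigma_j,\xi_{c_j}$. The set
$$V=\{v\in P:\xi(v)\ge0\}$$
contains all $(j-1)$-paths and all $j$-paths. It does not contain $\ga_1,\dots,\ga_{j-1}$. Since $c_j>1$, it contains no corner other than~$\al$.

We claim that $\sigma V=V$. First, $\xi\circ\sigma=\xi$, and $(v,\de)=(v,\ga)-(v,\al)\in\{0,\pm1\}$ for $v\in V$. If $(v,\de)=-1$, then $v+\de\in P$ by Lemma~\ref{l:basic}(b). If $(v,\de)=1$ and $v\ne\ga$, then $v\perp\al$, so $\eta(v-\de)\ge\eta(\al)+c_j>0$. Hence $v-\de\in P$ by~\eqref{e:mu}, and the claim follows.

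So $V$ consists of \emph{neutral} elements, fixed by $\sigma$, and of \emph{couples} $p=(p^-,p^+)$ with $p^+=p^-+\de$. One couple is $(\al,\ga)$. Every other couple gives a rectangle $(p^+;p^-,\ga;\al)$. For different couples $p,p'$ we have $(p^-,p'^+)=(p^-,p'^-)-1$, so $p^-\perp p'^+$. A neutral element is adjacent to both members of a couple or to neither.

Call the edges $p^-p^+$ \emph{rungs}. In a $(j-1)$-path or a $j$-path, a step is either a rung or strictly increases~$\xi$. Rungs are crossed from $-$ to $+$ in $(j-1)$-paths, and from $+$ to $-$ in $j$-paths. This is the only difference between the two notions. The two crossings have weights
$$a=w(\al,\ga)=w(p^-,p^+),\qquad b=w(\ga,\al)=w(p^+,p^-).$$

\begin{lemma}\label{l:neutral}
If a neutral $z\in V$ is adjacent to a couple $p$, then
$$w(p^-,z)=w(p^+,z)\qquad\text{and}\qquad w(z,p^-)\,a=w(z,p^+)\,b.$$
\end{lemma}

\begin{proof}
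The second equality follows from the first by~\eqref{e:rev}. For the first, suppose that a line $K\ni z$ separates $p^-$ from $p^+$. By (L2) it also separates $\al$ from~$\ga$.

If $z\sim\al$, then $z\sim\ga$ and $z=\ga_i$ with $i>j$. So $z\to\ga\to\al$, contradicting (L1). Hence $z\perp\al$ and $p\ne(\al,\ga)$. Now (L1) for the triangle $z,p^+,p^-$ forces $p^+\to z$ and $p^+\notin K$, so $p^-\in K$.

If $p^-\to z$, then (L3) fails for the rectangle $(p^+;p^-,\ga;\al)$ and $v=z$. If $z\to p^-$, put $z'=\al+z-p^-\in P$. Then $(p^+;z,\ga;z')$ is a rectangle, $p^-\perp z'$, and $\eta(z')<\eta(\ga)<\eta(p^-)$. So (L3) fails for this rectangle and $v=p^-$.
\end{proof}

\subsection{The bijection}
Let $\cF_j$ be the set of arrangements consisting of
\begin{itemize}
\item a $j$-path $W=(v_0,\dots,v_r)$;
\item a set $S\subseteq\{\ga_1,\dots,\ga_j\}$;
\item a label at every non-corner outside $W\cup S$.
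\end{itemize}
The weight of an arrangement is the product of the step weights $w(v_{i-1},v_i)$, the weights $w(\al,\ga_i)$ for $\ga_i\in S$, and the weights of the labels.

A term on the left of~\eqref{e:poly} consists of an element $u$ and a label at every non-corner. Following the labels from $u$ leads to a corner $\al$. Reversing this path and using~\eqref{e:rev}, we see that the terms leading to $\al$ correspond to the elements of $\cF_0$, with weights multiplied by $m(\al)$. Likewise, the terms of the $\al$-summand on the right correspond to the elements of $\cF_k$. So it suffices to construct weight-preserving bijections $\varphi_j:\cF_{j-1}\to\cF_j$.

\medskip\noindent\emph{Direct bijection $\varphi_j$.}
By Lemma~\ref{l:split}, we may identify
$$A(p^+)=A(p^-)\sqcup A(\ga)$$
for every couple $p$; for $(\al,\ga)$ this is trivial. Call the labels in the summand $A(\ga)$ \emph{movable}.

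A \emph{run} of $W$ is a maximal segment without neutral elements. Different runs use different couples, and each run has at most one rung. Leave the runs without a rung unchanged. A run with a rung has the form
$$p_1^-,\dots,p_d^-,\ p_d^+,\dots,p_e^+.$$
Form a word of length $e$. Its $i$-th letter is the label at $p_i^+$ for $i<d$, a blank for $i=d$, and the label at $p_i^-$ for $i>d$. The blank is then to the right of all movable letters.

Let $i_1<\dots<i_l=d$ be the positions of the movable letters and the blank. Shift each movable letter to the next of these positions, and put the blank at $d'=i_1$. Replace the run by
$$p_1^+,\dots,p_{d'}^+,\ p_{d'}^-,\dots,p_e^-.$$
Use the new word to label $p_i^-$ for $i<d'$ and $p_i^+$ for $i>d'$. This is legal, since the blank is now to the left of all movable letters.

In the first run $p_1=(\al,\ga)$ and $A(\al)=\varnothing$. So if this run has a rung, then $d'=1$ and the new path begins $\ga,\al$. In that case delete $\ga$ from the path and add it to~$S$. The result lies in $\cF_j$.

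\begin{lemma}
The map $\varphi_j$ is a weight-preserving bijection.
\end{lemma}

\noindent\emph{Inverse bijection.}
If $\ga\in S$, remove it from $S$ and put it in front of the path. In every run with a rung, shift the movable letters one position to the left among the positions held by them and the blank. Then redraw the run from $-$ to $+$, with its rung at the new blank. This inverts $\varphi_j$.

It remains to compare weights. Labels keep their weights, and a step between two couples is replaced by a parallel step. The step leaving a run keeps its weight by Lemma~\ref{l:neutral}. In a run other than the first, the entering step and the rung contribute $w(z,p_1^-)\,a$ before the move and $w(z,p_1^+)\,b$ after it. These are equal by the same lemma. In the first run, the weight $a$ of the rung becomes the weight of $\ga\in S$.

The composition $\varphi_k\cdots\varphi_1$ now proves~\eqref{e:poly}, and with it (WHL), (BRHL) and (HLF). \hfill$\square$

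\section{Weighted branching rule for the hook lengths}\label{s:main}

\subsection{Main theorem}
Let $\al$ be a corner, and let $S=\{\ga_{i_1},\dots,\ga_{i_r}\}$ be a set of its neighbors, with $i_1<\dots<i_r$. Define
$$\omega_\al(S)=\sigma_{i_1}\cdots\sigma_{i_r}\al,\qquad q_\al(S)=\prod_{\ga\in S}\frac{w(\al,\ga)}{H(\ga)}.$$

\begin{thm}\label{t:main}
Let $P$ be a $d$-complete poset and $\cK$ an admissible family. Then $\omega_\al(S)$ always lies in $P$, and the following rational function identities hold:
\begin{itemize}
\item[(a)] $\displaystyle\sum_{\al\in\cC}m(\al)\prod_{\ga\to\al}\Bigl(1+\frac{w(\al,\ga)}{H(\ga)}\Bigr)=\sum_{u\in P}m(u)$;
\item[(b)] $\displaystyle\sum_{\al\in\cC}m(\al)\sum_{S:\ \omega_\al(S)=u}q_\al(S)=m(u)$ \ for every $u\in P$.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) is~\eqref{e:poly}. The remaining claims follow from Theorem~\ref{t:walk} below, since the walk from $u$ stops at some corner with probability~$1$.
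\end{proof}

\subsection{Special cases}
Give the rows and columns of a Young diagram the variables $x_i$ and $y_j$. Then $m(i,j)=x_iy_j$ and
$$H(i,j)=x_{i+1}+\dots+x_{\la'_j}+y_{j+1}+\dots+y_{\la_i},$$
so part (a) is identity (a) of the main theorem of~\cite{CKP}. For $\al=(r,s)$, the reflections exchange row $r$ with an earlier row, or column $s$ with an earlier column. So $\omega_\al(S)$ has the least row index and the least column index occurring in $S\cup\{\al\}$.

Summing part (b) over the first column therefore multiplies the $\al$-summand of (a) by
$$y_1/(x_{r+1}+\dots+x_{\la'_1}+y_1+\dots+y_s),$$
and gives identity (b) of~\cite{CKP}. The first row gives their identity (c), and $u=(1,1)$ gives their identity (d).

For an example with an octahedron, take the shifted diagram $(3,2,1)$ with elements $12,13,14,23,24,34$, and give the line $\{14,24,34\}$ the variable $x$. Then part (a) reads
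$$x\Bigl(1+\frac11\Bigr)\Bigl(1+\frac12\Bigr)\Bigl(1+\frac1{2x}\Bigr)\Bigl(1+\frac1{2x+1}\Bigr)=3x+3.$$

\section{Weighted hook walks}\label{s:walk}

\subsection{The walk and its law}
Let the $x_K$ be positive. The \emph{weighted hook walk} follows an arrow $u\to v$ with probability $w(u,v)/H(u)$, and stops at a corner.

\begin{thm}\label{t:walk}
If $\cK$ is admissible, then $\omega_\al(S)$ always lies in $P$, and
\begin{equation}\label{e:law}
\mathbf P(\text{the walk from $u$ stops at $\al$ after $r$ steps})=\frac{m(\al)}{m(u)}\sum_{|S|=r,\ \omega_\al(S)=u}q_\al(S).
\end{equation}
\end{thm}

Summing over $u$ gives a second proof of (WHL), and the following corollary.

\begin{corollary}\label{c:exit}
Choose the starting element with probability proportional to $m$. Then the walk stops at $\al$ with probability
$$\frac{m(\al)}{\sum_u m(u)}\prod_{\ga\to\al}\Bigl(1+\frac{w(\al,\ga)}{H(\ga)}\Bigr).$$
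Given this event, its length is distributed as a sum of independent Bernoulli variables with means $w(\al,\ga)/(H(\ga)+w(\al,\ga))$, one for each $\ga\to\al$.
\end{corollary}

The walk makes sense for any family of subsets, but the hypothesis of Theorem~\ref{t:walk} cannot be relaxed.

\begin{thm}\label{t:conv}
For an arbitrary family $\cK$ of subsets of $P$, the following are equivalent:
\begin{itemize}
\item[(1)] $\cK$ is admissible;
\item[(2)] \eqref{e:law} holds in every order filter of $P$, for all positive $x_K$;
\item[(3)] \eqref{e:law} holds for $r=2$ in every order filter of $P$, for all positive $x_K$.
\end{itemize}
\end{thm}

\subsection{A modified walk on shifted diagrams}
By Lemma~\ref{l:oct}, the rows of a shifted diagram need not be lines. One can still have a variable for every index, at the price of changing the walk.

In this subsection, regard the square $(i,j)$ as the multiset $\{i,j\}$, and let $x_1,x_2,\ldots>y>0$. Put $m_{ij}=x_ix_j$ for $i<j$, and $m_{ii}=x_i(x_i-y)/2$. A move replaces one entry by a larger number $k$, staying in the diagram. It has weight $x_k-y$ if it enters a diagonal square, $2x_k$ if it leaves one, and $x_k$ otherwise. Let $H_{ij}=H_{ji}$ be the total weight of the moves from $\{i,j\}$. The start is chosen proportionally to $m_{ij}$, and each move proportionally to its weight.

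\begin{corollary}\label{c:shift}
This walk stops at the corner $(r,s)$ with probability $\Pi_{rs}/\sum m_{ij}$, where
\begin{align*}
\Pi_{rs}&=m_{rs}\Bigl(1+\frac{x_r-y}{H_{rr}}\Bigr)\prod_{i<r}\Bigl(1+\frac{x_i}{H_{is}}\Bigr)\prod_{j<s,\ j\ne r}\Bigl(1+\frac{x_j}{H_{rj}}\Bigr)\qquad(r<s),\\
\Pi_{rr}&=m_{rr}\prod_{i<r}\Bigl(1+\frac{x_i}{H_{ir}}\Bigr)\Bigl(1+\frac{x_i}{H_{ir}+y}\Bigr).
\end{align*}
\end{corollary}

\begin{proof}
Both sides are homogeneous rational functions of degree $0$, so we may assume that $y=1$ and that the $x_i\ge2$ are integers. Take consecutive intervals $I_1,I_2,\ldots$ of positive integers with $|I_i|=x_i$. Replace each square $(i,j)$ by the block of the $m_{ij}$ two-element sets with one entry in $I_i$ and the other in $I_j$. In the notation of Subsection~\ref{ss:ex}, the result is a shifted diagram. Its unweighted hook walk, observed when it changes blocks, is our walk.

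Apply Corollary~\ref{c:exit} to the unique corner in the block $(r,s)$. Its neighbors are obtained by decreasing one entry. Suppose that the new entry runs through $I_i$, apart from values already in the corner. Then the numbers of outgoing arrows are consecutive integers, and the product telescopes.

For $r<s$, the neighbors outside the block $(r,s)$ give the displayed factors, and those inside it give $x_rx_s$. For $r=s$, the corner consists of the last two elements of $I_r$. For each $i<r$, the two sequences then start at $H_{ir}$ and $H_{ir}+1$, and the block $(r,r)$ gives $(x_r-1)\cdot x_r/2$.
\end{proof}

\section{The hook walk proofs}\label{s:proof}

\subsection{Proof of Theorem~\ref{t:walk}}
Fix $\al$ and a variable $t$, and keep the notation of Subsection~\ref{ss:turn}. Let $f_j(v)$ be the sum of
$$\prod_{i=1}^r\frac{t\,w(v_{i-1},v_i)}{H(v_i)}$$
over all $j$-paths ending at $v$. By~\eqref{e:rev}, the left side of~\eqref{e:law} is $m(\al)/m(u)$ times the coefficient of $t^r$ in $f_0(u)$. So it suffices to prove, as an equality of functions on the set of roots, that
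\begin{equation}\label{e:ind}
f_j=\sum_{S\subseteq\{\ga_{j+1},\dots,\ga_k\}}t^{|S|}\,q_\al(S)\,\one_{\omega_\al(S)}.
\end{equation}
This is clear for $j=k$. Assume it for some $j\geq 1$, and write $f=f_j$ and $\bar f=f\circ\sigma$. We must show that $f_{j-1}=f+q\bar f$, where $q=ta/H(\ga)$.

\smallskip
\emph{Step 1: if some line separates $\al$ from $\ga$, then $f$ vanishes at every $p^+$.}
We know that $f(\ga)=0$. Suppose $f(p^+)\ne0$ with $p^+\perp\al$. By~\eqref{e:ind} with a smallest possible $S$, we have $p^+=\sigma_iv$ for some $i>j$ and some $v\ne p^+$ with $f(v)\ne0$. Since $(p^+,\de_i)=(p^+,\ga_i)\ge0$, this gives $v=p^+-\de_i$. Hence $v\sim\al$, so $v=\ga_{i'}$ with $i'>j$. Therefore
$$\al+p^+=\ga_i+\ga_{i'}=\ga+p^-.$$
These three pairs form an octahedron with bottom $\al$, in which $\ga_i\to\ga$ and $\ga_{i'}\to\ga$. So $\ga$ plays the role of $\theta$. By Lemma~\ref{l:oct}, no line separates $\al$ from $\ga$, a contradiction.

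\smallskip
\emph{Step 2: if $u,v\in V$ are adjacent and $\xi(u)<\xi(v)$, then}
\begin{equation}\label{e:sym}
w(\sigma u,\sigma v)f(u)=w(u,v)f(u).
\end{equation}
The two weights are equal if both elements are neutral, or if neither is (parallel steps). By Lemma~\ref{l:neutral}, they are also equal if only $v$ is neutral, and if only $u$ is neutral and $a=b$. In the remaining case, $u$ is neutral, $v$ lies in a couple $p$, and $a\ne b$. A $j$-path ending at $u$ would then extend to $p^+$, so $f(u)=0$ by Step~1.

\smallskip
\emph{Step 3.} For a function $F$ on $V$, put
$$(BF)(v)=H(v)F(v)-t\sum_{u\in V,\ u\sim v,\ \xi(u)<\xi(v)}w(u,v)F(u).$$
Let $\one_\pm$ be the indicator of the set of all $p^\pm$. Splitting off the last step of a path gives
$$Bf=tb\,\one_-\bar f,\qquad Bf_{j-1}=ta\,\one_+\bar f_{j-1}.$$
Since $H>0$ on $V\smallsetminus\al$, the second equation and $f_{j-1}(\al)=1$ determine $f_{j-1}$ recursively. In the first equation we may replace $b$ by $a$, by Step~1.

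Lemma~\ref{l:split} gives $H=H\circ\sigma+(\one_+-\one_-)H(\ga)$ on $V$. Together with~\eqref{e:sym}, this yields
$$B\bar f=(Bf)\circ\sigma+(\one_+-\one_-)H(\ga)\bar f=ta\,\one_+f+(\one_+-\one_-)H(\ga)\bar f.$$
Hence $F=f+q\bar f$ satisfies $F(\al)=1$ and
$$BF=ta\,\one_+(\bar f+qf)=ta\,\one_+\bar F.$$
So $F=f_{j-1}$, as required. \hfill$\square$

\subsection{Proof of Theorem~\ref{t:conv}}
Theorem~\ref{t:walk} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. Assume (3), and work in a filter $U$ in which $\al$ is a corner.

The element $\omega_\al(\{\ga,\ga'\})$ is the higher of $\ga,\ga'$ if they are adjacent, and is $\ga+\ga'-\al$ otherwise. So for $u\to\al$, formula~\eqref{e:law} with $r=2$ says that
\begin{equation}\label{e:E1}
\sum_{v:\ u\to v\to\al}\frac{w(\al,v)}{H(v)}\bigl(w(v,u)-w(\al,u)\bigr)=0.
\end{equation}
For a starting element $\be\perp\al$, it says that
\begin{equation}\label{e:E2}
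\sum\frac{\Delta}{H(\ga)H(\ga')}=0,
\end{equation}
where the sum is over the pairs $\{\ga,\ga'\}$ that form a rectangle $(\be;\ga,\ga';\al)$, and
$$\Delta=w(\al,\ga)w(\ga,\be)H(\ga')+w(\al,\ga')w(\ga',\be)H(\ga)-w(\al,\ga)w(\al,\ga')H(\be).$$
To prove (L1) and (L2) for $K\in\cK$, set $x_K=x>1$ and all other variables to~$1$.

\smallskip
\emph{Condition {\rm(L1)}.} Let $u\in K$ and $u\to\al$, and take $U=\{v:v\ge\al\}$. If $\al\in K$, all terms of~\eqref{e:E1} are nonnegative. Otherwise all are nonpositive. So all terms vanish, which means that $\chi(v)=\chi(\al)$ whenever $u\to v\to\al$.

\smallskip
\emph{Condition {\rm(L2)}.} Suppose it fails. Choose a violating rectangle whose bottom $\al$ is maximal, and take $U=\{v:v\ge\al\}$. Then (L2) holds for all rectangles in $U\smallsetminus\al$. Hence all pairs $\{\ga,\ga'\}$ in~\eqref{e:E2} contain the same number $\kappa$ of elements of $K$, and $\kappa\ne\chi(\al)+\chi(\be)$.

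Put $H_0(v)=|A(v)|$. Then $H\ge H_0$, with equality on $K$, and $H_0(\be)=H_0(\ga)+H_0(\ga')$. In each of the following cases all the $\Delta$ have the same strict sign, which contradicts~\eqref{e:E2}.
\begin{itemize}
\item $\be\in K$ and $\kappa\le\chi(\al)$. Then $w(\al,\ga)=w(\al,\ga')=1$, and at least one of $w(\ga,\be)$, $w(\ga',\be)$ equals $x$. So $\Delta>0$.
\item $\be\in K$, $\al\notin K$ and $\kappa=2$. Then $\Delta=(x-x^2)H_0(\be)<0$.
\item $\be\notin K$ and $\kappa=2$. Then $H(\ga)+H(\ga')=H_0(\be)<H(\be)$, so $\Delta<0$.
\item $\al,\be\notin K$ and $\kappa=1$, say $\ga\in K$. Then $\Delta=H_0(\ga)+x(H(\ga')-H(\be))$. In this case we take $x$ near $0$ instead, and get $\Delta>0$.
\item $\al\in K$, $\be\notin K$ and $\kappa=0$. Then $\Delta=H(\ga)+H(\ga')-H(\be)$. Every arrow from $\be$ into $K$ falls under rule (ii) or (iii) in the proof of Lemma~\ref{l:split}. Its partner also ends in $K$; for (iii), this follows from (L2) in $U\smallsetminus\al$. The arrows $\ga\to\al$ and $\ga'\to\al$ end in $K$ as well, so $\Delta\ge2(x-1)>0$.
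\end{itemize}

\smallskip
\emph{Condition {\rm(L3)} and compatibility.} Now let all $x_K>1$. By (L2),
$$\Delta=w(\al,\ga)\,w(\al,\ga')\bigl(H(\ga)+H(\ga')-H(\be)\bigr).$$
Return to the proof of Lemma~\ref{l:split}, with only (L1) and (L2) available. Weights are still preserved in (i), in (iii), and in the first case of (iv). In (ii) we have $w(\be,v)\ge w(\ga,v)$, strictly if (L3) fails for~$v$. In the second case of (iv) we have $1+XX'\ge X+X'$, strictly if compatibility fails on that octahedron. So $\Delta\le0$ always.

A failure of (L3) or of compatibility, with bottom element $\al$, lies in the filter $U=\{v:v\not<\al\}$. There it makes some $\Delta$ negative, contradicting~\eqref{e:E2}. \hfill$\square$

\section{Final remarks}\label{s:rem}

\subsection{}
The reading of both sides of~\eqref{e:poly} as arrangements of labels is taken from~\cite{CKP}, and descends from Zeilberger's bijection~\cite{Zei}. Lemma~\ref{l:split} generalizes the decompositions of hooks used in~\cite{CKP,Kon}. Our move on a run is a relative of Konvalinka's ``flipping the snake''~\cite{Kon}. Turning the arrows one direction at a time makes this single move sufficient for all $d$-complete posets. The bijection has fewer than $n$ rounds, each moving fewer than $n$ labels, and it does not use the involution principle.

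Other proofs of (HLF) for $d$-complete posets use $q$-integrals~\cite{KY}, equivariant $K$-theory~\cite{NO}, or a piecewise linear RSK map~\cite{NVW}.

\subsection{}
With unit weights, the stopping probability in Corollary~\ref{c:exit} is the theorem of Nakada and Okamura~\cite{NaO}, who derive it from Nakada's colored hook formula~\cite{Nak}. In finite type, Mihalcea, Naruse and Su~\cite{MNS} identify path sums of this kind with localizations of Segre--MacPherson classes, for which Su~\cite{Su} gives subword formulas. The unweighted case of~\eqref{e:law} is closely related to these results, and the operators $1+q\sigma$ in our proof are the Yang--Baxter operators of~\cite{LLT}.

\subsection{}
Corollary~\ref{c:shift} uses only unit weights, so it also follows from Sagan's theorem~\cite{Sag}. Its proof reverses the merging of rows behind the modified walk of~\cite{CKP}. Weighted identities for shifted diagrams appear in~\cite{Kon}. We have not compared them with Corollary~\ref{c:shift}, and claim no priority for the identity $\sum\Pi_{rs}=\sum m_{ij}$.

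\subsection{}
Theorem~\ref{t:conv} concerns weights of the form~\eqref{e:wt} and the refined formula~\eqref{e:law}. We do not classify arbitrary positive weights, nor the families for which only the summed identity (WHL) holds. The skew and semistandard extensions proposed in~\cite{CKP} are not treated here.

\end{document}
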